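\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\Pdot}{\mathbf P^\bullet}
\newcommand{\IC}{\mathbf{IC}^\bullet}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{Exceptional Cones and Equisingularity with the Tangent Cone\footnote{AMS subject
classifications 32S15, 32S30, 32S60, 14B05.\newline Keywords: exceptional cones, Whitney
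equisingularity, tangent cone, nearby cycles, dual defect.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip = 14pt
\maketitle

\begin{abstract}
We answer the question of Giles Flores and Teissier of whether a germ with reduced tangent cone
and no exceptional cones is Whitney equisingular to its tangent cone. For isolated singularities,
the answer is yes in dimension at most $3$, and no in every higher dimension. For normal
threefolds with non-isolated singularities, it is no.
\end{abstract}

\sloppy

\section{Introduction}\label{sec:intro}

Let $X$ be a reduced complex analytic subset, of pure dimension $d\geq 1$, of a small ball around
the origin in $\C^n$, with $\0\in X$. Let $C$ be the tangent cone of $X$ at $\0$, with its scheme
structure. {\bf We assume throughout that $C$ is reduced.} The singular locus of a space $Z$ is
denoted by $\Sigma Z$.

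The {\it specialization of $X$ to its tangent cone} is the closure $\fX$ of
$\{(x,t)\ |\ t\neq 0,\ tx\in X\}$. The function $t$ is flat on $\fX$. Its fiber over $0$ is $C$,
and its other fibers $X_a=a^{-1}X$ are copies of $X$. Let $Y:=\{\0\}\times\C$.

\begin{defn}
The germ $X$ is {\bf Whitney equisingular to its tangent cone} if, near the origin, $\fX$ has a
complex analytic Whitney stratification in which $Y$ is a stratum.
\end{defn}

By the Thom--Mather isotopy theorem, the germs $(X,\0)$ and $(C,\0)$ are then homeomorphic.

There is a classical obstruction to this. Consider all limits of pairs $([x_i],H_i)$, where
$x_i\neq\0$ is a smooth point of $X$ tending to $\0$, and $H_i$ is a hyperplane containing
$T_{x_i}X$. L\^e and Teissier \cite[\S 2.1]{lt2} proved that the irreducible components of this set
of limits are the conormal varieties of $\Proj V_1,\dots,\Proj V_r$, for certain irreducible cones
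$V_j\subseteq C$. Every irreducible component of $C$ is among the $V_j$.

\begin{defn}
Those $V_j$ which are not irreducible components of $C$ are the {\bf exceptional cones} of $X$.
\end{defn}

A cone has no exceptional cones, and one would like to know whether a germ without them has to
look like a cone. The first result in this direction concerns surfaces.

\begin{thm}\label{thm:lt}{\rm (L\^e--Teissier, \cite{lt1})}
An isolated surface singularity in $\C^3$, with reduced tangent cone, is Whitney equisingular to
its tangent cone if and only if it has no exceptional cones.
\end{thm}

In arbitrary dimension and codimension, the following is known.

\begin{thm}\label{thm:gf}{\rm (Giles Flores, \cite{gf})}
The germ $X$ has no exceptional cones if and only if the smooth part of $\fX$ satisfies Whitney's
conditions along $Y$.
\end{thm}

Theorem~\ref{thm:gf} says nothing about the singular part of $\fX$. Even when $X$ has an isolated
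singularity, $\fX$ may be singular along $\Sigma C$. This leaves the following problem.

\begin{ques}\label{ques}{\rm (\cite{gf}, \cite[\S 7]{gft})}
If $X$ has no exceptional cones, is it Whitney equisingular to its tangent cone?
\end{ques}

For non-normal germs with non-isolated singularities, there are elementary counterexamples; see
Remark~\ref{rem:hyp}. We answer Question~\ref{ques} for isolated singularities, and for normal
germs, in every dimension.

\bigskip

\noindent{\bf Main Theorem}. {\it Suppose that $X$ has an isolated singularity and no exceptional
cones.
\begin{enumerate}
\item The cone $C$ is smooth in codimension $2$ away from its vertex. If $d\leq 3$, then $X$ is
Whitney equisingular to $C$.
\item For every $d$, and over every field, the cohomology of the link of $X$ is isomorphic to the
intersection cohomology of the link of $C$.
\end{enumerate}
Item 1 is sharp, even among germs for which $X$ and $C$ are both normal and Cohen--Macaulay:
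\begin{enumerate}
\item[3.] For every $d\geq 4$, there is an isolated singularity of dimension $d$ with no
exceptional cones which is not homeomorphic to its tangent cone.
\item[4.] There is a $3$-dimensional complete intersection, singular along a line, with no
exceptional cones, which is not Whitney equisingular to its tangent cone.
\end{enumerate}}

\medskip

The smallest example in Item 3 is easy to write down. It is the fourfold in $\C^6$ given by
\begin{equation}\label{eq:fourfold}
\operatorname{rank}\begin{pmatrix} x_1 & x_2 & x_4\\ x_2+z^2 & x_3 & x_5\end{pmatrix}\leq 1 .
\end{equation}
Its tangent cone is obtained by erasing $z^2$, and so is singular along the whole $z$-axis.
The limits of tangent hyperplanes do not detect this axis.

The positive results rest on the same point of view. Away from the vertex, $\fX$ is a smoothing of
$C$, and the exceptional cones correspond to the extra components of the micro-support of its
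nearby cycles. We must therefore decide which singularities a smoothing can remove without leaving
a trace in the micro-support. We show that a singularity of codimension $2$ which left no trace
would produce a family of curves whose discriminant has codimension $2$, and we rule this out.

\bigskip

Section~\ref{sec:basic} contains the definitions and lemmas on smoothings. In
Section~\ref{sec:main}, we prove the four items of the Main Theorem as Corollary~\ref{cor:three},
Theorem~\ref{thm:ic}, Theorem~\ref{thm:four} and Theorem~\ref{thm:line}. In
Section~\ref{sec:relations}, we compare these results with earlier ones, and say what we do not
know.

\section{Basic Definitions and Results}\label{sec:basic}

Let $\U$ be open in $\C^n$. For a reduced analytic subset $Z$ of $\U$, we write
$T^*_Z\subseteq\U\times(\C^n)^*$ for the {\bf closure} of the conormal bundle of $Z-\Sigma Z$. If
$Z$ is irreducible, then $T^*_Z$ is irreducible of dimension $n$.

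\begin{defn}\label{def:smoothing}
A {\bf degeneration} is a closed analytic subspace $\fZ$ of an open neighborhood of $\U\times\{0\}$
in $\U\times\C$, on which the last coordinate $t$ is flat, and whose fibers $Z_a:=t^{-1}(a)$ are
reduced and of pure dimension $d$. It is a {\bf smoothing} if $Z_a$ is smooth for all $a\neq 0$.

We let $\Lambda\subseteq\U\times(\C^n)^*$ be the set of limits of sequences
$(x_i,\xi_i)\in T^*_{Z_{a_i}}$ with $a_i\neq 0$ and $a_i\to 0$. An irreducible analytic subset $V$
of $Z_0$ is {\bf visible} if $T^*_V\subseteq\Lambda$.
\end{defn}

\begin{rem}\label{rem:smooth}
By flatness, near a smooth point of any fiber, $\fZ$ is a manifold and $t$ is a submersion. Hence
$\Lambda$ agrees with $T^*_{Z_0}$ over $Z_0-\Sigma Z_0$. Since $\Lambda$ is closed, it contains
$T^*_{Z_0}$. A visible set which is not a component of $Z_0$ must lie in $\Sigma Z_0$.
\end{rem}

\begin{rem}\label{rem:exc}
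Take $\U=\C^n-\{\0\}$ and $\fZ=\fX-Y$. This is a degeneration, and it is a smoothing when $X$ has
an isolated singularity. Let $p\neq\0$ and $\xi\neq 0$. A sequence $x_i\to\0$ satisfies
$[x_i]\to[p]$ exactly when $x_i/a_i\to p$ for some $a_i\to 0$. Dilation does not change tangent
spaces. So $(p,\xi)\in\Lambda$ if and only if $([p],\ker\xi)$ is one of the limits considered in
the introduction.

Thus {\it the exceptional cones of $X$ are the irreducible cones $V\subseteq\Sigma C$, of positive
dimension, for which $V-\{\0\}$ is visible}.
\end{rem}

The word ``visible'' is borrowed from Massey \cite{massey}, and is justified by the next result.
Let $k$ be a field, let $\psi_t$ be the nearby cycle functor, and let $SS$ denote the
micro-support; see \cite{ks}.

\begin{thm}\label{thm:ss}{\rm (\cite{bmm}, \cite[Theorem 3.2]{enriched}; see also
\cite[\S 3]{massey})}
If $\fZ$ is a smoothing, then the perverse sheaf $\Pdot:=\psi_tk^\bullet_{\fZ}[d]$ on $Z_0$ has
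$SS(\Pdot)=\Lambda$. In particular, $\Lambda$ is the locally finite union of the $T^*_V$, where $V$
runs through the visible sets.
\end{thm}

\begin{lem}\label{lem:normal}
The total space of a smoothing is normal.
\end{lem}

\begin{proof}
Let $A$ be the local ring of $\fZ$ at a point of $Z_0$. Then $t$ is a non-zero-divisor, $A/tA$ is
reduced, and $A[1/t]$ is regular. A fraction which is integral over $A$ therefore has the form
$a/t^m$, and we take $m\geq 0$ minimal. If $m>0$, an equation of integral dependence shows that $a$
is nilpotent modulo $t$. Then $t$ divides $a$, contrary to minimality.
\end{proof}

The next lemma says that, near an invisible singular set of dimension $s$, we may project $\fZ$ to
a space of dimension $s+2$ without creating any critical points.

\begin{lem}\label{lem:proj}
Let $\fZ$ be a smoothing, and let $S$ be an irreducible component of $\Sigma Z_0$, of dimension
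$s$, which is not visible. For $p$ in a dense open subset of the smooth part of $S$, there are
linear forms $\ell_1,\dots,\ell_{s+1}$ such that
$$
\pi:=(t,\ell_1,\dots,\ell_{s+1}):\fZ\longrightarrow\C^{s+2}
$$
has the following properties near $(p,0)$: the space $\fZ-(S\times\{0\})$ is a manifold on which
$\pi$ is a submersion, and $\pi$ embeds $S\times\{0\}$.
\end{lem}

\begin{proof}
The visible sets contained in $S$ are proper subsets of $S$, and we choose $p$ outside them. If $V$
is visible and not contained in $S$, then the part of $T^*_V$ lying over $S$ has dimension at most
$n-1$. Its fiber over a general point of $S$ has dimension at most $n-1-s$. By
Theorem~\ref{thm:ss}, the fiber $\Lambda_p$ over a general $p\in S$ is a cone of dimension at most
$n-1-s$. We also take $p$ to be a smooth point of $\Sigma Z_0$.

A general subspace $L\subseteq(\C^n)^*$ of dimension $s+1$ meets $\Lambda_p$ only in $0$, and
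surjects onto $T^*_pS$. Let $\ell_1,\dots,\ell_{s+1}$ be a basis of $L$. Then $\pi$ embeds
$S\times\{0\}$ near $(p,0)$.

By Remark~\ref{rem:smooth}, near $(p,0)$ and off $S\times\{0\}$, the space $\fZ$ is smooth and $t$
is a submersion. A critical point $(x,a)$ of $\pi$ there gives a unit vector of $L$ which is
conormal to $Z_a$ at $x$. If such points accumulated at $(p,0)$, we would get a unit vector in
$L\cap\Lambda_p$; for points with $a=0$, we use that $T^*_{Z_0}\subseteq\Lambda$. There is no such
vector.
\end{proof}

\section{Main Theorems}\label{sec:main}

We begin with a local version of the purity theorem for families of smooth curves; compare
\cite{mb} and \cite{djo}. We use two standard facts about the Teichm\"uller space
$\mathcal T_{g,r}$, where $2g-2+r>0$. It is a Stein manifold \cite{be}. It carries a smooth family
of compact curves of genus $g$ with $r$ disjoint sections, from which every such family over a
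simply connected complex manifold is obtained by holomorphic pull-back \cite[Chapter XV]{acg}.

\begin{prop}\label{prop:purity}
Let $(Z,p)$ be a normal germ of dimension $m+1$, and let $\pi:(Z,p)\to(\C^m,0)$ be holomorphic.
Suppose that there is an analytic germ $S\subseteq Z$, with $\dim S\leq m-2$ and
$S\cap\pi^{-1}(0)=\{p\}$, such that $Z-S$ is a manifold on which $\pi$ is a submersion. Then $Z$ is
smooth at $p$, and $\pi$ is a submersion at $p$.
\end{prop}

\begin{proof}
{\it Step 1: we compactify the fibers.} The set $\Gamma:=\pi^{-1}(0)$ is a curve. Choose a function
$y$ which vanishes at $p$, but not identically on any branch of $\Gamma$. Then $q:=(\pi,y)$ is a
finite germ. Choose a finite representative over $B\times\{|y|<2\epsilon\}$, where $B$ is a ball,
such that $q^{-1}(0)=\{p\}$ and $y$ has no critical points on $\Gamma-\{p\}$. Then $q$ is a local
biholomorphism at each point of $\Gamma-\{p\}$. Since $q$ is proper, we may shrink $B$ so that $q$
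is an unramified covering over $B\times A$, where $A:=\{\epsilon/2<|y|<\epsilon\}$.

Each component of this covering is $B\times\{u\ |\ u^j\in A\}$, with $y=u^j$, for some $j\geq1$.
Along each component, we glue $B\times\{u\in\Proj^1\ |\ |u|^j>\epsilon/2\}$ to
$q^{-1}(B\times\{|y|<\epsilon\})$. We obtain a normal space $\overline Z$ and a finite map
$$
\overline q:\overline Z\longrightarrow B\times\Proj^1 .
$$
Every component of $\overline Z$ surjects onto $B\times\Proj^1$, and so contains $p$. Hence
$\overline Z$ is irreducible.

The induced map $\overline\pi:\overline Z\to B$ is proper, and its non-smooth locus lies in $S$.
The image $E$ of that locus is analytic, of codimension at least $2$, so $B^*:=B-E$ is simply
connected. Over $B^*$, the map $\overline\pi$ is a fiber bundle with connected total space. Its
fibers are thus connected compact curves, of some genus $g$.

\smallskip

{\it Step 2: we extend the smooth family.} Let $e$ be the degree of $q$, and fix three distinct
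points $a,b,c\in A$. Each of the divisors $D_a$, $D_b$, $D_c$ on which $y$ takes these values is a
union of $e$ disjoint sections of $\overline\pi$. The family over $B^*$, with these $3e$ sections,
is induced by a holomorphic map $B^*\to\mathcal T_{g,3e}$. Embed $\mathcal T_{g,3e}$ as a closed
submanifold of an affine space. By Riemann's second extension theorem, the map extends to $B$. We
get a smooth proper family $\mathcal C\to B$ of connected curves, with $3e$ {\bf disjoint}
sections, which agrees with $\overline Z$ over $B^*$. We keep the names $D_a$ and $D_b$ for the
corresponding divisors on $\mathcal C$.

\smallskip

{\it Step 3: the two extensions coincide.} Over $B^*$, the function $(y-a)/(y-b)$ is a nowhere
vanishing section of $\cO_{\mathcal C}(D_b-D_a)$. The part of $\mathcal C$ over $E$ has codimension
at least $2$, so this section extends to $\mathcal C$ and still vanishes nowhere. As $D_a$ and
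$D_b$ are disjoint, $y$ extends to a holomorphic map $\mathcal C\to\Proj^1$. It takes both of the
values $a$ and $b$ on every fiber. Therefore $\mathcal C\to B\times\Proj^1$ is finite.

Now $\mathcal C$ and $\overline Z$ are normal, finite over $B\times\Proj^1$, and isomorphic over
the complement of $E\times\Proj^1$. By the extension theorem on normal spaces, the direct images of
their structure sheaves are isomorphic algebras on all of $B\times\Proj^1$. Hence
$\overline Z\cong\mathcal C$ over $B$, and the proposition follows.
\end{proof}

\begin{thm}\label{thm:visible}
Let $\fZ$ be a smoothing, and let $S$ be an irreducible component of $\Sigma Z_0$. Suppose that $S$
has codimension at most $2$ in $Z_0$, or that $Z_0$ is a local complete intersection at some point
of $S$. Then $S$ is visible.
\end{thm}

\begin{proof}
Let $s:=\dim S$. Since $Z_0$ is reduced, $s\leq d-1$. Suppose that $S$ is not visible, and take $p$
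and $\pi$ from Lemma~\ref{lem:proj}. The first component of $\pi$ is $t$, and $Z_0$ is singular at
$p$, so $\pi$ is {\bf not} a smooth morphism at $(p,0)$. The fiber of $\pi$ through $(p,0)$ meets
$S\times\{0\}$ only at that point, and has dimension $d-s-1$.

Suppose that $s=d-1$. Then $\pi$ has a finite representative over a ball in $\C^{d+1}$, unramified
over the complement of the image of $S$. That image has codimension $2$, so its complement is
simply connected. By Lemma~\ref{lem:normal}, the covering is connected. So $\pi$ has degree one,
and is an isomorphism. This is a contradiction.

Suppose that $s=d-2$. By Lemma~\ref{lem:normal}, we may apply Proposition~\ref{prop:purity} with
$m=d$, and again $\pi$ is smooth at $(p,0)$.

In the remaining case, we may choose $p$ so that $Z_0$ is a local complete intersection at $p$,
since this condition is open. By flatness, the ideal of $\fZ$ at $(p,0)$ is generated by $n-d$
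functions. The Jacobian matrix of these functions and of $\pi$ has size $(n-d+s+2)\times(n+1)$. The
non-smooth locus of $\pi$ is the zero set, in $\fZ$, of its maximal minors. This set contains
$(p,0)$, so its dimension there is at least $(d+1)-(d-s)=s+1$. But it is contained in
$S\times\{0\}$, a contradiction.
\end{proof}

\begin{cor}\label{cor:three}
Suppose that $X$ has an isolated singularity. Then every irreducible component of $\Sigma C$ which
has positive dimension, and has codimension at most $2$ in $C$, is an exceptional cone.

If $d\leq 3$, or if $C-\{\0\}$ is a local complete intersection, then the following are equivalent:
\begin{enumerate}
\item $X$ has no exceptional cones;
\item $C-\{\0\}$ is smooth;
\item $\{\fX-Y,\ Y\}$ is a Whitney stratification near the origin;
\item $X$ is Whitney equisingular to its tangent cone.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement, and the implication from Item 1 to Item 2, follow from
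Theorem~\ref{thm:visible} and Remark~\ref{rem:exc}.

Assume Item 2. Then $\fX-Y$ is smooth by Remark~\ref{rem:smooth}, and there are no exceptional
cones by Remark~\ref{rem:exc}. Theorem~\ref{thm:gf} gives Item 3, which implies Item 4.

Assume Item 4. The open strata are dense in the smooth part of $\fX$, so that smooth part satisfies
Whitney's conditions along $Y$. Theorem~\ref{thm:gf} gives Item 1.
\end{proof}

\medskip

In higher dimensions, a cohomological form of equisingularity survives. Let $K_X$ and $K_C$ be the
links of $X$ and $C$ at $\0$. We take $K_C$ in the unit sphere, so that
$C-\{\0\}\cong K_C\times\R$.

\begin{thm}\label{thm:ic}
Suppose that $X$ has an isolated singularity and no exceptional cones, and let $k$ be a field.
Then, on $C-\{\0\}$, the complex $\psi_tk^\bullet_{\fX}[d]$ is the intersection complex $\IC_C(k)$,
and its micro-support is $T^*_C$. For all $j$,
$$
H^j(K_X;\,k)\ \cong\ IH^j(K_C;\,k).
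$$
\end{thm}

\begin{proof}
We work over $\C^n-\{\0\}$. By Theorem~\ref{thm:ss} and Remark~\ref{rem:exc}, $SS(\Pdot)=T^*_C$.
The Morse groups of strata are exact functors on perverse sheaves, so every subquotient of $\Pdot$
also has its micro-support in $T^*_C$. On the other hand, the micro-support of a non-zero perverse
sheaf contains $T^*_V$ for each component $V$ of its support. No $T^*_V$ with $V\subseteq\Sigma C$
lies in $T^*_C$. So $\Pdot$ has no non-zero subobject or quotient supported on $\Sigma C$. As
$\Pdot$ is $k^\bullet[d]$ on $C-\Sigma C$, it is the intersection complex.

Nearby cycles may be computed along the positive real $t$-axis. Since $K_C$ is compact,
$$
IH^j(K_C;\,k)\ \cong\ \hyp^j(K_C;\,\psi_tk^\bullet_{\fX})\ \cong\
\varinjlim_{\delta\to 0}H^j(N_\delta;\,k),
$$
where $N_\delta$ is the set of $(x,t)\in\fX$ with $t$ real, $0<t<\delta$, and
$1-\delta<|x|<1+\delta$. The conic structure theorem identifies $X-\{\0\}$, near $\0$, with the
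product of $K_X$ and an interval, the second coordinate being the norm. Via $(x,t)\mapsto(tx,t)$, it
identifies $N_\delta$ with
$$
K_X\times\{(r,t)\ |\ 0<t<\delta,\ (1-\delta)t<r<(1+\delta)t\},
$$
compatibly with the inclusions as $\delta$ decreases. The second factor is convex, so the limit is
$H^j(K_X;\,k)$.
\end{proof}

\bigskip

We turn to the counterexamples. Let $W\subseteq\C^N$ be a reduced Cohen--Macaulay cone of dimension
$d\geq 3$ whose singular locus is $\{\0\}$. Let $W^\vee\subseteq(\C^N)^*$ be the {\it dual cone},
which consists of the covectors that are conormal to $W$ at some non-zero point. It is an algebraic
cone of dimension at most $N-1$. Choose $h\notin W^\vee$, put $H:=\ker h$, choose $e$ with
$h(e)=1$, and define
$$
X_W:=\{(w,z)\in H\times\C\ |\ w+z^2e\in W\}.
$$

\begin{prop}\label{prop:double}
The germ $X_W$ is a normal, Cohen--Macaulay, isolated singularity of dimension $d$. Its tangent
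cone is $C=(W\cap H)\times\C$, which is normal and Cohen--Macaulay, and $\Sigma C$ is the $z$-axis.

If $\dim W^\vee\leq N-2$, then $X_W$ has no exceptional cones.
\end{prop}

\begin{proof}
Since $h\notin W^\vee$, the function $h$ is a submersion on $W-\{\0\}$. Setting $v=w+z^2e$
identifies $X_W$ with the hypersurface $h(v)=z^2$ in $W\times\C$. So $X_W$ is Cohen--Macaulay and
smooth off the origin, and hence normal. For the same reason, the scheme $W\cap H$ is
Cohen--Macaulay and smooth off the origin. It has dimension $d-1\geq 2$, and so is normal. It is
singular at the origin, because $W$ is.

Let $\fX'$ be the subspace of $H\times\C\times\C$ given by $w+tz^2e\in W$. It is the hypersurface
$h(v)=tz^2$ in $W\times\C^2$. Where $t\neq 0$, it coincides with the specialization $\fX$ of $X_W$.
Its fiber over $t=0$ is $(W\cap H)\times\C$, of dimension $d$. As $\fX'$ is Cohen--Macaulay, $t$ is
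a non-zero-divisor on it. Therefore $\fX'=\fX$, and $C$ is as stated.

By Remark~\ref{rem:exc}, the only possible exceptional cone is the $z$-axis. For $a\neq 0$, the
fiber $X_a$ is the inverse image of $W$ under $\Phi_a(w,z):=w+az^2e$. At each non-zero point of
$X_a$, the map $\Phi_a$ is transverse to $W$, since the image of $d\Phi_a$ contains $H$. So every
conormal vector of $X_a$ is $\zeta\circ d\Phi_a$ for some $\zeta\in W^\vee$, and its
$H^*$-component is $\zeta_{|_H}$. Hence the $H^*$-components of all covectors in $\Lambda$ lie in
the closure of the image of $W^\vee$ in $H^*$.

If $\dim W^\vee\leq N-2$, this closure is a proper subset of $H^*$, which has dimension $N-1$. The
conormal space of the $z$-axis has all of $H^*$ as its fiber. So the axis is not visible.
\end{proof}

\begin{thm}\label{thm:four}
For every $d\geq 4$, there is a normal, Cohen--Macaulay, isolated singularity of dimension $d$,
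with normal Cohen--Macaulay tangent cone and no exceptional cones, which is not homeomorphic to its
tangent cone.
\end{thm}

\begin{proof}
Put $m:=d-2\geq 2$. Let $W$ be the cone of $2\times(m+1)$ matrices of rank at most $1$, that is,
the cone over $\Proj^1\times\Proj^m$. It is Cohen--Macaulay of dimension $d$, and $N=2m+2$. The
conormal space at $u\otimes u'$ is $u^\perp\otimes u'^\perp$. As $u^\perp$ is a line, $W^\vee$
consists of matrices of rank at most $1$. Hence $\dim W^\vee\leq m+2\leq N-2$. We take
$h(v):=v_{21}-v_{12}$, which has rank $2$. By Proposition~\ref{prop:double}, it remains only to see
that $X_W$ is not homeomorphic to $C$.

The link $K$ of $W\cap H$ is a circle bundle over $R:=\Proj(W\cap H)$, a smooth divisor of type
$(1,1)$ in $\Proj^1\times\Proj^m$. Let $\eta\in H^2(R;\Q)$ be the hyperplane class, and let
$\alpha$ be the class of a fiber of the surjection $R\to\Proj^1$. Then $\alpha\neq 0$ and
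$\alpha^2=0$, whereas $\eta^2\neq 0$ because $m\geq 2$. So $\alpha$ is not a multiple of $\eta$,
and the Gysin sequence gives $H^2(K;\Q)\neq 0$.

At each point $p$ of the $z$-axis, it follows that $H^5(C,\,C-\{p\};\,\Q)\cong H^2(K;\Q)$ is
non-zero. Since $5\neq 2d$, the cone $C$ is not a topological manifold at any point of the axis.
But $X_W-\{\0\}$ is a manifold.
\end{proof}

\begin{exm}\label{exm:gor}
For $d=4$, the germ in Theorem~\ref{thm:four} is (\ref{eq:fourfold}). It has codimension $2$ in
$\C^6$, and $\Sigma C$ has codimension $3$ in $C$. By Corollary~\ref{cor:three}, neither number can
be lowered.

There is also a Gorenstein example. Let $W$ be the cone of skew-symmetric $5\times 5$ matrices of
rank at most $2$, that is, the cone over the Grassmannian $G(2,5)$. Here $d=7$, $N=10$, and
$W^\vee$ again consists of the matrices of rank at most $2$, so $\dim W^\vee=7\leq N-2$. Both $X_W$
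and $C$ are Gorenstein, since $W$ is. By the Lefschetz hyperplane theorem, $b_2(R)=1$ and
$b_4(R)=2$. Thus $H^4(K;\Q)\neq 0$, and again $X_W$ is not homeomorphic to $C$.
\end{exm}

\medskip

Finally, we show that Corollary~\ref{cor:three} does not extend to all normal threefolds. The
example is built from a family of space curves with constant Milnor number and varying multiplicity,
of the kind found by Henry; see \cite{bg}.

\begin{thm}\label{thm:line}
Let $G_1$ and $G_2$ be general forms of degree $13$ in $w,x,y,z$, and let $X\subseteq\C^5$ be the
germ given by
$$
u^{11}xy+u^7w^6+G_1-u^{13}z\ =\ u^{11}z^2+u^{10}y^3+u^7x^6+G_2\ =\ 0 .
$$
Then $X$ and its tangent cone are normal complete intersections of dimension $3$, singular exactly
along the $u$-axis. The germ $X$ has no exceptional cones, and is not Whitney equisingular to its
tangent cone.
\end{thm}

\begin{proof}
Put
$$
F_1:=u^{11}xy+u^7w^6+G_1-tu^{13}z,\qquad F_2:=u^{11}z^2+u^{10}y^3+u^7x^6+G_2 .
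$$
Forms of degree $13$ in $w,x,y,z$ have no common zero off the $u$-axis. By Bertini's theorem, for
$t=0$ the equations $F_1=F_2=0$ define a complete intersection which is smooth off that axis, and
hence normal. So this complete intersection is $C$, and $F_1=F_2=0$ defines $\fX$.

We examine $\fX$ near a point $p$ with $w=x=y=z=t=0$ and $u=u_0\neq 0$. Give $v:=(w,x,y,z)$ the
weights $(1,2,4,6)$, and regard $u$ and $t$ as parameters. Apart from the $G_i$, which have weight
at least $13$, the functions $F_1$ and $F_2$ are weighted homogeneous of degrees $6$ and $12$. At
$(u,t)=(u_0,0)$, after dividing $v$ by $u_0$, these principal parts define the surface
$$
M:\quad xy+w^6\ =\ z^2+y^3+x^6\ =\ 0 .
$$
We claim that their Jacobian with respect to $(x,y,z)$ has rank $2$ on $M-\{\0\}$. Where $w=0$,
this says that the curve $xy=z^2+y^3+x^6=0$ is smooth off the origin, which is clear. Where
$w\neq 0$, the two differentials are independent: only the first involves $dw$, and the second is
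non-zero because $xy\neq 0$. Moreover, the weighted Euler field is tangent to $M$ and is not killed
by $dw$ there. So no non-zero combination of the two differentials is a multiple of $dw$. This
proves the claim.

For $v\neq\0$ small, write $v=\lambda\cdot v'$ for the weighted action, with $|v'|=1$ and
$\lambda>0$. As $\lambda\to 0$ and $(u,t)\to(u_0,0)$, the functions $\lambda^{-6}F_1$ and
$\lambda^{-12}F_2$ of $v'$ converge, together with their derivatives, to the principal parts. The
claim and the compactness of the unit sphere now give two conclusions near $p$. First, the fibers of
$t$ are smooth where $v\neq\0$. Second, there is a constant $\kappa$ such that every covector $\xi$
conormal to a fiber at such a point satisfies
$$
\lambda|\xi_w|\ \leq\ \kappa\big(\lambda^2|\xi_x|+\lambda^4|\xi_y|+\lambda^6|\xi_z|\big).
$$
Hence $\xi_w=0$ on $\Lambda_p$, and the $u$-axis is not visible. By Remark~\ref{rem:exc}, there are
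no exceptional cones.

The fibers of $t$ are also smooth near every point of $C$ off the $u$-axis. The space $\fX$ is
invariant under $(v,u,t)\mapsto(cv,cu,t/c)$. Rescaling to the unit sphere in $\C^5$, we conclude
that, near the origin, $\fX$ and $X$ are smooth where $v\neq\0$. In particular, $X$ is normal.

We compute the multiplicity of $\fX$ at the points with $v=\0$ and $u\neq 0$. If $t\neq 0$, the
equation $F_1=0$ expresses $z$ as a function of order $2$, and $F_2$ then has order $3$. So the
multiplicity is $3$. If $t=0$, the initial forms are $u^{11}xy-u^{13}tz$ and $u^{11}z^2$, with $u$
treated as a constant. They are coprime, so the multiplicity is $4$. In particular, $X$ and $C$ are
singular along the $u$-axis.

Multiplicity is constant along connected Whitney strata \cite{hironaka}. If $Y$ were a stratum of a
Whitney stratification of $\fX$, the punctured $u$-axis in $\{t=0\}$ would therefore be another
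stratum near the origin. Its limiting tangent line at the origin does not contain the tangent line
of $Y$, which contradicts Whitney's condition (a).
\end{proof}

\begin{rem}\label{rem:hyp}
For germs which are neither normal nor isolated singularities, Question~\ref{ques} fails for
simpler reasons, and we claim no novelty here; compare the separate treatment of the singular curve
of a surface in \cite{pp}. The surface $(xz-y^2)(x-z^2)=0$ is the union of a cone and a smooth
surface. Its tangent cone is reduced, and it has no exceptional cones. However, $\Sigma\fX$ is the
surface $x=tz^2$, $y^2=tz^3$, which is tangent to $\{t=0\}$ along the punctured $z$-axis. So
$\Sigma\fX$ violates condition (a) over $Y$.

It is also not enough for $C$ to be generically reduced. In $\C^4$, with coordinates $x,y,u,v$, the
smooth surfaces $\{u=v=0\}$ and $\{y=0,\ v=x^2\}$ meet only at the origin. Their union has no
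exceptional cones, but their tangent planes meet in a line.
\end{rem}

\section{Relations with the Work of L\^e, Teissier, and Giles Flores}\label{sec:relations}

Corollary~\ref{cor:three} extends Theorem~\ref{thm:lt} from surfaces in $\C^3$ to isolated
singularities of dimension at most $3$ in any codimension. Two parts of it are close to earlier
work. The exceptional cones of normal surfaces were described by Snoussi \cite{snoussi}. The case
in which the tangent cone is a complete intersection is essentially due to Giles Flores \cite{gf};
we included it because it follows at once from Lemma~\ref{lem:proj}. The new case of
Theorem~\ref{thm:visible} is codimension $2$, with no hypothesis on the equations. The idea of
extending a family of smooth curves across a set of codimension $2$ is that of Moret-Bailly
\cite{mb}.

Theorem~\ref{thm:gf} was offered in \cite{gf} as a first step towards a full Whitney stratification
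of $\fX$. Theorems~\ref{thm:four} and~\ref{thm:line} show that the remaining steps cannot be
carried out in general. In (\ref{eq:fourfold}), the smooth part of $\fX$ satisfies Whitney's
conditions along $Y$, and yet the topological type of the fibers changes.

The mechanism behind Theorem~\ref{thm:four} is dual defect, which is classical; see \cite{ein}.
That generic determinantal varieties can have unusually small conormal fibers has been used in
equisingularity theory by Gaffney and Rangachev \cite{gr}. For hypersurfaces with non-isolated
singularities, Fern\'andez de Bobadilla \cite{fdb} found families in which the topology changes
while the L\^e numbers do not. Read together, Proposition~\ref{prop:double} and
Corollary~\ref{cor:three} recover, for Cohen--Macaulay cones, two familiar facts: a smooth
non-linear projective variety with positive dual defect has dimension at least $3$, and is not a
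complete intersection. Theorem~\ref{thm:visible} may be viewed as a local form of these facts.

We have not determined the exact range for special classes of isolated singularities. In
particular, we do not know whether there are Gorenstein counterexamples of dimension $4$, $5$ or
$6$, below that of Example~\ref{exm:gor}. Nor do we know whether an isolated complete intersection
singularity, with a tangent cone that is not a complete intersection, can be a counterexample.

\end{document}
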